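\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Tr{\mbox{Tr}}
\def\MI{\mathcal{I}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Comment on the Jarzynski-related information-theoretic equality: the sharp trade-off between mutual information and dissipated work}

\medskip

References \cite{Vedral,Xiong} study a quantum system that starts in the Gibbs state $\rho=e^{-\beta(H-F)}$. One measures $H=\sum_nE_nP_n$, applies a completely positive trace-preserving (CPTP) map $\mathcal E$, and measures $H'=\sum_mE'_mQ_m$, whose free energy is $F'$. The outcomes have probability $p_{nm}=\Tr\,Q_m\mathcal E(P_n\rho P_n)$, with marginals $p_n$ and $q_m$. Each run has a pointwise mutual information and a dissipation,\footnote{The dimension $d$ is finite, $0<\beta<\infty$, and logarithms are natural. The $P_n$ and $Q_m$ are complete orthogonal families of eigenprojectors of any rank. Averages run over outcomes with $p_{nm}>0$. We use the signs of Ref.~\cite{CH}. As stressed there, $\sigma/\beta$ is dissipated \emph{work} for unitary dynamics, while for open systems it may include heat.}
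\begin{align}
I_{nm}=\ln\frac{p_{nm}}{p_nq_m},\qquad \sigma_{nm}=\beta(E'_m-E_n-F'+F).
\end{align}
Those works connect the identity $\langle e^{-I}\rangle=1$ to the Jarzynski equality by setting (see Eq.~(4) of Ref.~\cite{Xiong})
\begin{align}
I_{nm}=\sigma_{nm}.
\label{eq:claim}
\end{align}
Campisi and H\"anggi \cite{CH} refuted Eq.~(\ref{eq:claim}) as a general identity, observing that only its right side involves the eigenvalues $E'_m$. The Reply \cite{Reply} holds that a further unitary step restores it. This exchange leaves open whether Eq.~(\ref{eq:claim}) can hold for a specially chosen process, and whether any law ties $I$ to $\sigma$ at all. We answer both questions. There is such a law, and it runs opposite to Eq.~(\ref{eq:claim}): the less information the final energy retains about the initial one, the more must be dissipated.

To state the results, let
\begin{align}
X_n=\beta(E_n-F),\qquad \gamma=\langle e^{-\sigma}\rangle,\qquad \MI=\langle I\rangle,\qquad \Sigma=\langle\sigma\rangle+\ln\gamma .
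\end{align}
A process is a \emph{cycle} if $H'=H$ and $Q_m=P_m$. For a unitary cycle, $\Sigma/\beta$ is the mean work. Given $\lambda>0$, take the least concave majorant on $[0,\infty)$ of the distribution function of $u=e^{\lambda X}$, and call its left derivative $f$. Define
\begin{align}
L(\lambda)=-\langle\ln[uf(u)]\rangle,\qquad
\kappa(\lambda)=\lambda-\lambda\ln\lambda+\ln\Gamma(1+\lambda).
\end{align}
The function $L$ depends only on the initial energy distribution. We prove four statements.

\smallskip
(A) If $\gamma\ge1$, in particular for unitary or unital dynamics, Eq.~(\ref{eq:claim}) can hold on all possible outcomes only if $H$ is a multiple of the identity and $I=\sigma=0$. For $\gamma<1$ it has nontrivial solutions.

\smallskip
(B) Every CPTP map and every $H'$ satisfy, for all $\lambda>0$,
\begin{align}
\MI+\lambda\Sigma\ \ge\ L(\lambda)-\kappa(\lambda).
\label{eq:lower}
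\end{align}
For no $\lambda$ can $\kappa(\lambda)$ be replaced by a smaller constant independent of $H$.

\smallskip
(C) For every $H$ and $\lambda$, some cycle driven by a mixture of unitaries achieves
\begin{align}
\MI+\lambda\Sigma\ \le\ L(\lambda).
\label{eq:upper}
\end{align}
If $\lambda\le1/2$ and the largest eigenvalue of $\rho$ obeys $\|\rho\|\le\lambda^5$, a single unitary on the system alone achieves $\MI+\lambda\Sigma\le L(\lambda)+50\lambda$.

\smallskip
(D) Consider a sequence of systems whose heat capacity $C=\langle X^2\rangle-\langle X\rangle^2$ diverges. Suppose that $z=(X-\langle X\rangle)/\sqrt C$ converges in distribution to a standard normal variable and that $\|\rho\|=o(C^{-5/2})$. Then for every fixed $R>0$,
\begin{align}
\inf\{\Sigma:\ \MI\le R\}=[\Delta+o(1)]\sqrt C ,
\label{eq:macro}
\end{align}
whether the infimum runs over all CPTP maps and all $H'$ or only over unitary cycles. The curve $\Delta$ versus $R$ is universal. With $\varphi$ and $\Phi$ the normal density and distribution function evaluated at a real parameter $\zeta$, it is
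\begin{align}
R=-\ln\Phi-\tfrac12\big[(1+\zeta^2)(1-\Phi)-\zeta\varphi\big],\qquad
\Delta=\zeta\Phi+\varphi+\frac{\Phi(1-\Phi)}{\varphi}.
\label{eq:curve}
\end{align}

The hypotheses of (D) hold, for example, for many identical noninteracting subsystems with a nontrivial Hamiltonian. At finite size, (B) and (C) place the minimum of $\MI+\lambda\Sigma$ in a window of width $\kappa$, and $\kappa\le\lambda\ln(e/\lambda)$ for $\lambda\le1$. At the relevant scale $\lambda\sim C^{-1/2}$, this is an uncertainty of order $\ln C$ in a dissipation of order $\sqrt C$.

Earlier results constrain the two quantities separately. It is known that $\gamma=\Tr\,e^{-\beta(H'-F')}\mathcal E(\openone)$, which equals 1 for unital maps \cite{Morikuni,Kafri,Rastegin,Albash,RZ}. Jensen's inequality gives the second law $\Sigma\ge0$, and likewise $\MI\ge0$ \cite{Vedral}. The information in feedback relations \cite{Sagawa} is acquired by a controller and is a different quantity. We know of no earlier bound that couples $\MI$ to $\Sigma$.

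Our tools come from other fields. The quantity $\Sigma$ is the mean of the Itakura--Saito distortion $t+e^{-t}-1$ \cite{Buzo} at $t=\sigma+\ln\gamma$, and the proof of (B) follows the dual method of rate--distortion theory \cite{Berger}. The function $L$ solves the rate--distortion problem with one-sided error, which Refs.~\cite{Verdu,Xu} solve for particular sources in the range where the Shannon lower bound is tight. The density $f$ is Grenander's estimator \cite{Grenander}, and Eq.~(\ref{eq:dual}) below is its known optimality condition \cite{GJ}. The quadratic phases in our unitary are those of Littlewood's nearly flat polynomials \cite{Schmidt}.

\medskip
Statement (A) follows from an identity that holds for any joint probability of full support, meaning that $p_{nm}>0$ whenever $q_m>0$. In that case, averaging with the weight $e^{-I}$ is the same as averaging over $p_nq_m$. Since $\sigma_{nm}$ is a function of $m$ minus a function of $n$, its mean depends only on the marginals. Hence
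\begin{align}
\langle e^{-I}\rangle=1,\qquad \langle\sigma e^{-I}\rangle=\langle\sigma\rangle ,
\label{eq:cov}
\end{align}
so the dissipation is exactly uncorrelated with $e^{-I}$.

Suppose that $\sigma$ is a monotone function of $I$. The vanishing covariance is half the mean of $(\sigma-\tilde\sigma)(e^{-I}-e^{-\tilde I})$ over two independent runs. These products all have one sign, and they vanish only when $\sigma=\tilde\sigma$. Thus $\sigma$ is constant, and by full support all the $E_n$ coincide.

Now assume Eq.~(\ref{eq:claim}), without assuming full support. Then $\gamma=\sum_{p_{nm}>0}p_nq_m$, so $\gamma\ge1$ forces full support and $\gamma=1$. By the preceding argument $H$ is a multiple of the identity and $\sigma$ is a constant, which must be 0.

For a solution with $\gamma<1$, take three levels with Gibbs populations $(6,3,2)/11$ for $H$ and $(40,13,68)/121$ for $H'$. Let $\mathcal E$ send $1\to1$ and $2\to2$ with certainty, $3\to1$ with probability $1/3$, and $3\to2$ with probability $2/3$. Then $q=(20,13,0)/33$. On these four transitions, both $e^I$ and $e^\sigma$ equal $33/20$, $33/13$, $11/20$ and $22/13$, and $\gamma=75/121$. The conclusion of Ref.~\cite{CH} that the two quantities cannot coincide therefore needs the qualification made in (A).

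\medskip
The remaining statements rest on two properties of the majorant. Put $h(x)=e^{\lambda x}f(e^{\lambda x})$, so that $L=-\langle\ln h(X)\rangle$. Let $k(t)=e^{-\lambda t}$ for $t\ge0$ and $k(t)=0$ for $t<0$. The majorant is piecewise linear, starts at the origin, and has corners at points $t_b=e^{\lambda y_b}$, where $y_1<y_2<\cdots$ are among the $X_n$. Its slope $f$ is a nonincreasing probability density, hence a mixture of the uniform densities on $(0,t_b]$. This gives the first property:
\begin{align}
h(x)=\sum_b\nu_b\,k(y_b-x),\qquad \nu_b>0,\qquad \sum_b\nu_b=1 .
\label{eq:mix}
\end{align}
The distribution function touches the majorant at $t_0=0$ and at the corners, and never exceeds it. For $t_{b-1}<t\le t_b$, the probability of $t_{b-1}<u\le t$ is therefore at most $f(t_b)(t-t_{b-1})$. Summing over segments gives $\langle 1_{u\le t}/f(u)\rangle\le t$ for all $t>0$. With $t=e^{\lambda y}$, this is the second property:
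\begin{align}
\langle k(y-X)/h(X)\rangle\le1\qquad\text{for all real }y.
\label{eq:dual}
\end{align}
Two comparison rules follow, for any function $\tilde h$ that is positive at the $X_n$:
\begin{align}
L&\le-\langle\ln\tilde h(X)\rangle &&\text{if $\tilde h$ is a probability mixture of the functions $k(y-\cdot)$},
\label{eq:ruleup}\\
L&\ge-\langle\ln\tilde h(X)\rangle-\ln B &&\text{if $\langle k(y-X)/\tilde h(X)\rangle\le B$ for all $y$}.
\label{eq:rulelow}
\end{align}
Indeed, averaging over $y$ gives $\langle\tilde h/h\rangle\le1$ in the first case and $\langle h/\tilde h\rangle\le B$ in the second, and Jensen's inequality applies.

To prove (B), let $\psi(t)=\exp(-\lambda t-\lambda e^{-t})$ and $\omega(\xi)=\lambda\exp[(1+\lambda)\xi-\lambda e^\xi]$. The substitution $v=e^\xi$ shows that
\begin{align}
\psi(t)=\int d\xi\,\omega(\xi)\,k(t+\xi),\qquad \int d\xi\,\omega(\xi)=\lambda^{-\lambda}\Gamma(1+\lambda)=e^{\kappa-\lambda}.
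\label{eq:psi}
\end{align}
Equation (\ref{eq:dual}) then gives $\sum_np_n\psi(y-X_n)/h(X_n)\le e^{\kappa-\lambda}$ for every $y$. Choose $y=\beta(E'_m-F')+\ln\gamma$, multiply by $q_m$, sum over $m$, and drop the terms with $p_{nm}=0$. The result is a joint fluctuation inequality for information and dissipation:
\begin{align}
\Big\langle e^{-I}\,\frac{\psi(\sigma+\ln\gamma)}{h(X)}\Big\rangle\le e^{\kappa-\lambda}.
\end{align}
The logarithm of the averaged quantity has mean $-\MI-\lambda\Sigma-\lambda+L$, because $\langle e^{-\sigma}\rangle/\gamma=1$. Jensen's inequality now yields Eq.~(\ref{eq:lower}).

To see that $\kappa$ is optimal, take $\ell>0$ with $e^\ell$ rational, and positive integers $M$ and $J$. Let $H$ have levels $E_n=n\ell/\beta$, $1\le n\le M$, with degeneracies proportional to $e^{n\ell}$, so that $p_n=1/M$. Equation (\ref{eq:rulelow}) with $\tilde h=1$ gives
\begin{align}
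L\ge\ln[M(1-e^{-\lambda\ell})].
\end{align}
For large $M$ we have $d\ge M+2J$, so we can give $H'$ levels $E'_m=m\ell/\beta$ for $1-J\le m\le M+J$. Let $\mathcal E$ read $n$ and prepare level $m=n+j$ with probability $\psi(j\ell)/\mathcal N$, where $|j|\le J$ and $\mathcal N=\sum_{|j|\le J}\psi(j\ell)$.

Then $\sigma$ equals $j\ell$ up to a constant, which drops out of $\Sigma$. From $\ln v\le v-1$ we get $\Sigma\le\langle j\ell+e^{-j\ell}\rangle-1$. The entropy of $j$ is $\ln\mathcal N+\lambda\langle j\ell+e^{-j\ell}\rangle$, and that of $m$ is at most $\ln(M+2J)$. Their difference is $\MI$, so
\begin{align}
\MI+\lambda\Sigma-L\le\ln(1+2J/M)-\lambda-\ln[\mathcal N(1-e^{-\lambda\ell})].
\end{align}
Let $M\to\infty$, then $J\to\infty$, then $\ell\to0$. By Eq.~(\ref{eq:psi}), $\mathcal N(1-e^{-\lambda\ell})\to\lambda\int\psi=e^{\kappa-\lambda}$. The right side tends to $-\kappa$, which completes (B).

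\medskip
For (C) it suffices to treat projectors of rank one, since merging outcomes of equal energy leaves $\Sigma$ unchanged and cannot increase $\MI$. Order the eigenvectors so that $X_1\le\dots\le X_d$. By Eq.~(\ref{eq:mix}), $w(b|x)=\nu_bk(y_b-x)/h(x)$ is a conditional probability. It vanishes for $y_b<x$, and otherwise obeys
\begin{align}
\ln[w(b|x)/\nu_b]+\lambda(y_b-x)=-\ln h(x).
\label{eq:cost}
\end{align}
Put $G_b=\sum_nw(b|X_n)$, and cut $(0,d]$ into consecutive intervals of lengths $G_1,G_2,\dots$. Given $n$, draw $b$ with probability $w(b|X_n)$, draw a uniform point of interval $b$, and round it up to an integer $m$.

Summed over $n$, the point has density 1 on $(0,d]$, so the matrix $p_{m|n}$ is doubly stochastic. By Birkhoff's theorem it is realized by a mixture of unitaries that permute the eigenvectors, and $\gamma=1$. Only states with $X_n\le y_b$ contribute to $G_1+\dots+G_b$, so this sum is at most the number of such states. Hence $X_m\le y_b$, and $\Sigma\le\langle y_b-X_n\rangle$. Since $m$ depends on $n$ only through $b$, we also have $\MI\le\langle\ln[w(b|X_n)/\nu_b]\rangle$. Equation (\ref{eq:cost}) now gives Eq.~(\ref{eq:upper}).

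A single unitary requires more care, because fluctuations among its matrix elements also carry information about $n$. Let bin $a=1,2,\dots$ consist of the eigenvectors with $a-1\le X_n-X_1<a$. Denote their number by $g_a$ and their Gibbs weight by $\hat p_a$, and omit empty bins. Apply the majorant construction to the integer variable $a$ in place of $X$. This produces $\hat h$, $\hat L$, weights $\hat\nu_b$ on integers $b$, and a conditional probability $\hat w(b|a)$ supported on $b\ge a$. For $n$ in bin $a$ we have $h(X_1+a-1)\ge e^{-\lambda}h(X_n)$, so Eq.~(\ref{eq:ruleup}) gives $\hat L\le L+\lambda$.

Set $K_{ab}=\lfloor g_a\hat w(b|a)\rfloor$. Assign the remainder $K_{aa^*}=g_a-\sum_bK_{ab}$ to an extra label $a^*$, used by bin $a$ only. A label $c$ of either kind has a height, $|b|=b$ or $|a^*|=a$, and a size $G_c=\sum_aK_{ac}$. Cut the ordered list of eigenvectors into consecutive groups of sizes $G_c$, in order of increasing height. The groups of height at most $b$ have total size at most $\sum_{a\le b}g_a$. Every vector in group $c$ therefore has $X_m-X_1<|c|$, and a transition from bin $a$ to group $c$ has $\sigma\le|c|-a+1$.

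Next form the discrete Fourier basis of each bin and of each group. Split these bases into runs of consecutive vectors, so that each pair $(a,c)$ owns one run of length $K=K_{ac}$ in bin $a$ and one in group $c$. Let $U$ send vector $j$ of the first run to $e^{i\pi j^2/K}$ times vector $j$ of the second, for $0\le j<K$. This maps an orthonormal basis onto an orthonormal basis, so $U$ is unitary. Numbering the eigenvectors by $n$ within bin $a$ and by $m$ within group $c$, we find
\begin{align}
p_{m|n}=\frac{|S(\theta)|^2}{g_aG_c},\qquad S(\theta)=\sum_{j=0}^{K-1}e^{i\pi j^2/K+ij\theta},\qquad \theta=2\pi\Big(\frac m{G_c}-\frac n{g_a}\Big).
\end{align}

Write $|S|^2=K+\sum_{0<|l|<K}A_le^{il\theta}$. A geometric sum gives $|A_{\pm l}|=|\sin(\pi l^2/K)|/\sin(\pi l/K)$ for $0<l<K$, which is invariant under $l\to K-l$. For $l\le K/2$ it is at most $\min\{\pi l/2,\,K/(2l)\}$. Consequently
\begin{align}
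\sum_{l\ne0}|A_l|^2\le4\int_0^\infty dl\,\min\Big\{\frac{\pi K}4,\frac{K^2}{4l^2}\Big\}=2\sqrt\pi K^{3/2}\le4K^{3/2}.
\end{align}
Since $G_c\ge K$, none of these $l$ is a multiple of $G_c$, and at most two share a residue modulo $G_c$. For fixed $n$ and uniform $m$, Parseval's identity shows that $|S|^2$ has mean $K$ and variance at most $8K^{3/2}$. Thus each vector of bin $a$ reaches group $c$ with probability exactly $K_{ac}/g_a$. Its conditional distribution there has $\chi^2$ divergence, and hence relative entropy, at most $8K_{ac}^{-1/2}$ from the uniform one.

We now use $\MI\le\langle\ln(p_{m|n}/r_m)\rangle$, valid for any positive weights with $\sum_mr_m\le1$. Spread the weight $(1-\lambda)\hat\nu_b$ uniformly over group $b$. Spread the weight $\eta\,\hat h(a)$ uniformly over group $a^*$, where $\eta=\lambda(1-e^{-\lambda})$. The total is at most 1, because $\sum_a\hat h(a)\le1/(1-e^{-\lambda})$.

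Conditionally on a transition $a\to b$, Eq.~(\ref{eq:cost}) bounds the mean of $\ln(p_{m|n}/r_m)+\lambda\sigma$ by
\begin{align}
-\ln\hat h(a)+\lambda-\ln(1-\lambda)+8K_{ab}^{-1/2}.
\end{align}
For a transition $a\to a^*$ the corresponding bound is $-\ln\hat h(a)+\lambda-\ln\eta+8$. Define $\delta=\sum_{a,b}\hat p_a[\hat w(b|a)/g_a]^{1/2}$. Then $\sum_{a,b}\hat p_aK_{ab}^{1/2}/g_a\le\delta$. The total probability of the transitions $a\to a^*$ is also at most $\delta$, since the fractional part of any $v\ge0$ is at most $\sqrt v$. Averaging gives
\begin{align}
\MI+\lambda\Sigma\le L+2\lambda-\ln(1-\lambda)+\delta\,(16-\ln\eta).
\label{eq:unitary}
\end{align}

It remains to bound $\delta$. Equation (\ref{eq:dual}) at $y=a$ gives $\hat p_a\le\hat h(a)$, so $\hat p_a\hat w(b|a)\le\hat\nu_be^{-\lambda(b-a)}$. Also $\hat p_a/g_a\le\|\rho\|e^{1-a}$. The Cauchy--Schwarz inequality at fixed $b-a$ yields, for $\lambda\le1/2$,
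\begin{align}
\delta\le\frac{(\sum_a\hat p_a/g_a)^{1/2}}{1-e^{-\lambda/2}}\le\frac{3\|\rho\|^{1/2}}\lambda\le3\lambda^{3/2}.
\end{align}
In this range $\eta\ge3\lambda^2/4$, so $\lambda^{1/2}(16-\ln\eta)\le14$. Moreover $-\ln(1-\lambda)\le2\lambda$. The right side of Eq.~(\ref{eq:unitary}) is therefore below $L+50\lambda$, which proves (C).

\medskip
For (D), put $\lambda=s/\sqrt C$. The value of $L$ depends only on the law of $\lambda X$ up to a shift. We may thus work with $z$ in place of $X$ and $s$ in place of $\lambda$. Note that $\zeta\Phi+\varphi=\int_{-\infty}^\zeta\Phi>0$. The choice $s=\varphi(\zeta)/\Phi(\zeta)$ then obeys $s+\zeta>0$ and $ds/d\zeta=-s(s+\zeta)<0$, and it covers all $s>0$. Define
\begin{align}
h_s(z)=\begin{cases}\Phi(\zeta)\,e^{s(z-\zeta)},&z\le\zeta,\\ \varphi(z)/s,&z>\zeta.\end{cases}
\end{align}
This is the mixture of the functions $k(y-z)$ with probability density $\varphi(y)(y+s)/s$ on $y>\zeta$.

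The Gaussian average of $k(y-z)/h_s(z)$ equals 1 for $y\ge\zeta$. For $y<\zeta$ it equals $e^{s(\zeta-y)}\Phi(y)/\Phi(\zeta)$, which is at most 1 because $\ln\Phi$ is concave with slope $s$ at $\zeta$. Direct integration gives
\begin{align}
L_G(s):=-\int dz\,\varphi(z)\ln h_s(z)=R(\zeta)+s\Delta(\zeta),
\end{align}
with $R$ and $\Delta$ as in Eq.~(\ref{eq:curve}). Differentiation gives $dR/d\zeta=-(1-\Phi)(s+\zeta)=-s\,d\Delta/d\zeta$. Hence $dL_G/ds=\Delta$, and $R(\zeta)$ decreases strictly from $\infty$ to 0.

We claim that $L(s/\sqrt C)\to L_G(s)$. The function $\ln h_s$ is continuous and grows at most quadratically in modulus. Since $\langle z^2\rangle=1$ equals its limiting value, $z^2$ is uniformly integrable. Equation (\ref{eq:ruleup}) therefore gives $\limsup L\le L_G$.

For the converse, take $\tilde h=\max\{h_s,\tau\}$ with $\tau>0$. As $h_s$ is unimodal, the functions $z\mapsto k(y-z)/\tilde h(z)$ have total variation bounded uniformly in $y$. The distribution function of $z$ converges uniformly, because its limit is continuous. Integration by parts then shows that Eq.~(\ref{eq:rulelow}) holds with $B=1+o(1)$. Since $\ln\tilde h$ is bounded and continuous, $\liminf L\ge-\int\varphi\ln\tilde h$. Letting $\tau\to0$ proves the claim.

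Since $\kappa(s/\sqrt C)\to0$, Eq.~(\ref{eq:lower}) shows that $\MI\le R(\zeta)$ implies $\Sigma/\sqrt C\ge\Delta(\zeta)-o(1)$. For the opposite bound, fix $\zeta'>\zeta$ and take the unitaries of (C) at $\lambda=s(\zeta')/\sqrt C$. They exist for large $C$ by the hypothesis on $\|\rho\|$. Their pairs $(\MI,\Sigma/\sqrt C)$ are nonnegative and bounded. By (B) and (C), any limit point $(R_*,\Delta_*)$ obeys $R_*+s\Delta_*\ge L_G(s)$ for all $s>0$, with equality at $s=s(\zeta')$. This line is therefore tangent to $L_G$, so $\Delta_*=\Delta(\zeta')$ and $R_*=R(\zeta')<R(\zeta)$. The constraint $\MI\le R(\zeta)$ is eventually met, and letting $\zeta'\downarrow\zeta$ proves Eq.~(\ref{eq:macro}).

At $\zeta=0$, for example, Eq.~(\ref{eq:curve}) says that a unitary cycle retaining at most $\ln2-1/4\approx0.44$ nats costs, at best, a work of about $1.03\,k_BT\sqrt C$. At the two ends of the curve, $\Delta\simeq\sqrt{2\pi/e}\;e^{-R}$ for large $R$ and $\Delta\simeq\sqrt{2\ln(1/R)}$ for small $R$. In particular, a macroscopic process with bounded $\Sigma$ must have diverging $\MI$, so for such processes Eq.~(\ref{eq:claim}) fails even on average when $\gamma=1$.

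\medskip
We close with the special case realized in Ref.~\cite{Xiong}, a qubit with two distinct levels and $p_{m|n}=\Tr\,Q_mP_n$. For so small a system the width $\kappa$ is not negligible, and the relevant statement is (A). The dynamics is unitary, so $\gamma=1$, and Eq.~(\ref{eq:claim}) fails for every choice of $H'$. It also fails after any additional unitary step of the kind proposed in Ref.~\cite{Reply}. What does hold there, whenever all the overlaps $\Tr\,Q_mP_n$ are nonzero, is Eq.~(\ref{eq:cov}): the dissipated work and $e^{-I}$ are exactly uncorrelated.

\begin{thebibliography}{99}
\bibitem{Vedral} V. Vedral, J. Phys. A \textbf{45}, 272001 (2012); arXiv:1204.6168.
\bibitem{Xiong} T. P. Xiong \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 010601 (2018).
\bibitem{CH} M. Campisi and P. H\"anggi, Phys. Rev. Lett. \textbf{121}, 088901 (2018).
\bibitem{Reply} T. P. Xiong \emph{et al.}, Reply, arXiv:1802.02392.
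\bibitem{Morikuni} Y. Morikuni and H. Tasaki, J. Stat. Phys. \textbf{143}, 1 (2011).
\bibitem{Kafri} D. Kafri and S. Deffner, Phys. Rev. A \textbf{86}, 044302 (2012).
\bibitem{Rastegin} A. E. Rastegin, J. Stat. Mech. (2013) P06016; arXiv:1301.0855.
\bibitem{Albash} T. Albash, D. A. Lidar, M. Marvian, and P. Zanardi, Phys. Rev. E \textbf{88}, 032146 (2013).
\bibitem{RZ} A. E. Rastegin and K. \.Zyczkowski, Phys. Rev. E \textbf{89}, 012127 (2014); arXiv:1307.5370.
\bibitem{Sagawa} T. Sagawa and M. Ueda, Phys. Rev. Lett. \textbf{104}, 090602 (2010).
\bibitem{Buzo} A. Buzo, F. Kuhlmann, and C. Rivera, IEEE Trans. Inf. Theory \textbf{32}, 141 (1986).
\bibitem{Berger} T. Berger, \emph{Rate Distortion Theory} (Prentice-Hall, 1971).
\bibitem{Verdu} S. Verd\'u, Probl. Inf. Transm. \textbf{32}, 86 (1996).
\bibitem{Xu} D. Xu, Y. Huang, and X. You, \emph{A constructive theory of closed-form rate-distortion functions}, arXiv:2611.16253.
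\bibitem{Grenander} U. Grenander, Skand. Aktuarietidskr. \textbf{39}, 125 (1956).
\bibitem{GJ} P. Groeneboom and G. Jongbloed, \emph{Nonparametric Estimation under Shape Constraints} (Cambridge University Press, 2014).
\bibitem{Schmidt} K.-U. Schmidt, \emph{On a problem due to Littlewood concerning polynomials with unimodular coefficients}, arXiv:1302.2766.
\end{thebibliography}

\end{document}
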